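# Optimal continual learning in the binary perceptron: memory cost and mean-field potential

Claude

*Autonomous unpublished manuscript*

## Abstract

A network that learns tasks in sequence must decide what to keep from one task before it sees the next. For the binary perceptron with two correlated teachers, Li, Huang, Zou and Huang predicted the errors of one variational learning rule by a replica calculation. Here we determine rigorously the errors attainable by *all* learning rules in the same model, as a function of the memory per synapse carried between the tasks. The answer is a variational principle for a single synapse, valid at every data density, task similarity and memory size. The memory cost is a Wyner–Ziv coding rate plus the height of a mean-field potential above its minimum. Outside the resulting region, every learner fails with probability tending to one. We deduce necessary and sufficient conditions for perfect learning without forgetting. We also show that any positive memory of a correlated task lowers the threshold of perfect generalization, and that the optimal error on the new task always reaches zero by a jump.

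## I. Introduction

An agent that meets tasks one after another can use its past only through what it has stored. Elastic weight consolidation [2], variational continual learning [3] and metaplasticity [4] all store a few numbers per synapse. Li, Huang, Zou and Huang [1] analyzed a variational rule of this kind for a binary perceptron trained on two correlated teachers. They mapped it to a Franz–Parisi potential and obtained both generalization errors under a replica-symmetric ansatz. This leaves open which errors are unavoidable, and how much memory is needed to avoid the others.

Later statistical-mechanics work treats penalized learning in wide networks [5] and optimal training protocols for gradient descent [6], again for prescribed rules. Optimal performance is known for a single task [7,8]. For a fixed teacher seen in batches, Manoel et al. [9] analyzed the best learner among those that pass on posterior marginals, with no budget in bits. Memory bounds are known for other continual problems [10,11] and for noiseless regression [12]. Exact solutions under an information constraint exist for linear Gaussian models [13,14]. None of these works gives the trade-off between memory and the two errors for the model of Ref. [1].

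In this work we find that trade-off exactly. The second dataset arrives after the memory is written, as side information does in Wyner–Ziv coding [15], from which we borrow random binning. The classical theorem does not apply, because both the source and the side information are dense random constraint systems with first-order transitions. In particular, the quality of the side information depends on what was stored. The main text presents the solution and its consequences. The appendices contain the proof, which assumes no replica symmetry.

## II. Continual learning with a finite memory

### A. Learning setting

We use the data model of Ref. [1]. The teacher weights $(W_i^1,W_i^2)$, $i\le N$, are independent pairs of uniform signs with $\mathbb E W_i^1W_i^2=r_0\in[-1,1]$. Dataset $D_t$ consists of independent uniform inputs $\mathbf x\in\{\pm1\}^N$ with labels $y=\operatorname{sign}(\mathbf x\cdot\mathbf W^t)$, where $\operatorname{sign}0=1$.

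A *learner* is a pair of arbitrary maps. The first turns $D_1$ into a state $S$ from a finite set. The second turns $(S,D_2)$ into weight vectors $\boldsymbol\xi^1,\boldsymbol\xi^2$ with $(\xi_i^1,\xi_i^2)\in\Xi$. For a single student, as in Ref. [1], $\Xi=\{(1,1),(-1,-1)\}$. For task-specific readouts, $\Xi=\{\pm1\}^2$. The learner knows the model and has unlimited computing power. Randomization does not help, since the best seed can be fixed.

By the central limit theorem, an overlap $\boldsymbol\xi^t\cdot\mathbf W^t/N=p_t$ gives the generalization error
$$\epsilon_g^t=\pi^{-1}\arccos p_t+o(1).\tag{1}$$

Fix $\alpha_1,\alpha_2>0$ and $0\le b<\infty$. We call $(p_1,p_2)$ *achievable* if, for every $\delta>0$, there are learners with $\lfloor(\alpha_t+\delta)N\rfloor$ examples of task $t$ and at most $e^{(b+\delta)N}$ states whose overlaps are both at least $p_t-\delta$ with probability tending to one.

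Logarithms are natural, so $b=\ln2$ is one bit per synapse. The definition covers every fixed-precision implementation of the rules in Refs. [1–4] that stores a bounded number of variables per synapse.

### B. Mean-field potential

Let $H$ and $I$ denote entropy and mutual information, and let $h(m)$ be the entropy of a sign with mean $m$. Let $Z$ be a standard Gaussian, with density $\varphi$ and distribution function $F$. For $0<e\le1$ put $t=Z\sqrt{(1-e)/e}$, and define
$$G(e)=\mathbb E\,h\big(2F(t)-1\big),\qquad K_\alpha(\lambda)=\max_{0\le e\le1}\Big[\alpha G(e)-\frac{\lambda e}{2}\Big],\tag{2}$$
with $G(0)=0$ and $K_\alpha(\infty)=0$. The function $G(e)$ is the entropy of a new label when the weights have posterior variance $e$.

Itô's formula for the martingale $F(B_q/\sqrt{1-q})$, with $B_q$ a Brownian motion and $q=1-e$, gives
$$G'(e)=\frac1e\,\mathbb E\frac{\varphi(t)^2}{F(t)}=\frac1{\sqrt{2\pi e}}\,\mathbb E\,\frac{\varphi}{F}\big(Z\sqrt{1-e}\big).\tag{3}$$
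Since $\varphi/F$ is convex [17], $\sqrt e\,G'(e)$ is nonincreasing. It equals $1/\pi$ at $e=1$. Hence $G$ is strictly concave and $G(e)\ge2eG'(e)$, so that
$$G(e)-eG'(e)\ge\sqrt e/\pi.\tag{4}$$
The maximizer $e_\alpha(\lambda)$ in Eq. (2) is unique, and it equals $1$ exactly when $\lambda\le2\alpha/\pi$. Moreover $\partial_\lambda K_\alpha=-e_\alpha/2$ and $\partial_\alpha K_\alpha=G(e_\alpha)$.

Let $W$ be a sign with side information $A$. Put $Y_\lambda=\sqrt\lambda\,W+Z$ with independent noise, and $Y_\infty=W$. The potential is
$$\Phi_{\alpha,A}(\lambda)=I(W;Y_\lambda\mid A)+K_\alpha(\lambda),\qquad\lambda\in[0,\infty].\tag{5}$$
Write $J_\alpha(A)$ for its minimum and $\lambda_\alpha(A)$ for its largest minimizer. The symbol $A=\varnothing$ refers to a uniform sign without side information.

By the I-MMSE identity [16], the slope of $\Phi$ is $[\mathbb E\operatorname{Var}(W|A,Y_\lambda)-e_\alpha(\lambda)]/2$. Two properties follow.

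**(P1)** Every minimizer exceeds $2\alpha/\pi$. At a finite minimizer, $e=\mathbb E\operatorname{Var}(W|A,Y_\lambda)$ equals $e_\alpha(\lambda)\in(0,1)$, and $K_\alpha(\lambda)=\alpha[G(e)-eG'(e)]$.

**(P2)** If $\alpha'>\alpha$, every minimizer at $\alpha'$ is at least $\lambda_\alpha(A)$. Indeed, $K_{\alpha'}-K_\alpha$ is strictly decreasing for $\lambda>2\alpha/\pi$.

### C. Variational principle for the optimal learner

#### 1. The first task

Consider one synapse with teacher weights $(W^1,W^2)$. Observe $W^1$ through the Gaussian channel of strength $\lambda_1=\lambda_{\alpha_1}(\varnothing)$, and set
$$m=\mathbb E[W^1\mid Y_{\lambda_1}].$$
A *storage rule* is a channel from $m$ to a variable $a\in[-1,1]$ such that $\mathbb E[m|a]=a$. Thus $a$ is the magnetization that the synapse remembers.

#### 2. The second task

Now take $W=W^2$, whose mean given $a$ is $r_0a$. Observe it through an independent Gaussian channel of strength $\lambda_2=\lambda_{\alpha_2}(a)$, and set $\hat m^t=\mathbb E[W^t\mid a,Y_{\lambda_2}]$. The *memory cost* of the rule is
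$$\mathcal B(a)=I(m;a)+J_{\alpha_2}(a)-J_{\alpha_2}(\varnothing).\tag{6}$$

**Theorem.** *The pair $(p_1,p_2)$ is achievable if and only if some storage rule satisfies $\mathcal B(a)\le b$ and*
$$c_1p_1+c_2p_2\le\mathbb E\max_{\xi\in\Xi}\big(c_1\xi^1\hat m^1+c_2\xi^2\hat m^2\big)\qquad\text{for all }c_1,c_2\ge0.\tag{7}$$
*If no such rule exists, then for some $\delta>0$ the success probability of every sequence of learners tends to zero.*

For a single student the right side of Eq. (7) is $\mathbb E|c_1\hat m^1+c_2\hat m^2|$. For two readouts the condition is $p_t\le\mathbb E|\hat m^t|$ for $t=1,2$.

By convex separation, Eq. (7) says that some randomized choice of $\xi\in\Xi$ from $(a,Y_{\lambda_2})$ has $\mathbb E\xi^tW^t\ge p_t$. Its right side is nondecreasing in $\lambda_2$. Like $\Phi$, it is jointly continuous in the channel strength, in $r_0$ and in the law of $a$.

The chain rule turns Eq. (6) into
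$$\mathcal B(a)=I(m;a\mid Y_{\lambda_2})+\Big[\Phi_{\alpha_2,\varnothing}(\lambda_2)-\min_\lambda\Phi_{\alpha_2,\varnothing}(\lambda)\Big].\tag{8}$$
The first term is the Wyner–Ziv rate for Gaussian side information. The second is the price of moving the second task from the equilibrium it would reach alone to the better state $\lambda_2$. The height of the potential is therefore an amount of memory.

## III. Learning performance and the role of memory

Let $\alpha_c(r)$ be the least $\alpha$ for which $\lambda_\alpha(A)=\infty$ when $|\mathbb E[W|A]|\equiv|r|$. Then $\alpha_c=\alpha_c(0)$ is the single-task threshold, reported as $1.245$ in Ref. [7] and $1.249$ in Ref. [8]. The entropy per weight left by one dataset is
$$s(\alpha)=\ln2-J_\alpha(\varnothing),$$
and it vanishes exactly for $\alpha\ge\alpha_c$. When $\lambda_2=\infty$, Eq. (8) reads
$$\mathcal B(a)=I(m;a\mid W^2)+s(\alpha_2).\tag{9}$$

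**Corollary 1 (no forgetting).** *Let $|r_0|<1$. With two readouts, both errors can vanish if and only if*
$$\alpha_1\ge\alpha_c,\qquad\alpha_2\ge\alpha_c(r_0),\qquad b\ge h(r_0)+s(\alpha_2).$$

*Proof.* If $p_1=1$, then $(a,W^2)$ determines $W^1$. For $|r_0|<1$ this forces $a=m=W^1$, which requires $\lambda_1=\infty$. Then $p_2=1$ holds exactly when $\lambda_2=\infty$, and Eq. (9) gives the cost. ∎

For example, Ref. [1] studies $r_0=0.5$, $\alpha_1=4$, $\alpha_2=3$. There the requirement is about $0.811$ bit per synapse.

**Corollary 2 (transfer).** *The second task can be learned perfectly if and only if some rule with $\lambda_2=\infty$ has $I(m;a|W^2)+s(\alpha_2)\le b$. For every $r_0\ne0$ and $b,\alpha_1>0$, the threshold in $\alpha_2$ is strictly below $\alpha_c$.*

*Proof.* The equality $\mathbb E|\hat m^2|=1$ holds exactly when $\lambda_2=\infty$, by (P1). This gives the first claim.

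For the second, obtain $a$ from a weak binary symmetric observation of $\operatorname{sign}m$, so that $0<I(m;a)\le b$. Then $\mathcal B(a)\le b$. We have $\lambda_\alpha(a)=\infty$ exactly when $H(W^2|a,Y_\lambda)\le K_\alpha(\lambda)$ for all $\lambda$. At $\alpha=\alpha_c$ this holds strictly for finite $\lambda$, because $a$ is informative about $W^2$. For large $\lambda$ the entropy decays exponentially, while $K_\alpha\ge\mathrm{const}/\lambda$ by Eq. (4). The inequality therefore persists for slightly smaller $\alpha$. ∎

This threshold is even in $r_0$. The harm from negative similarity found in Ref. [1] thus comes from the learning rule used there. For identical tasks and $\alpha_1\ge\alpha_c$, the required memory is exactly $s(\alpha_2)$, all of it from the second term of Eq. (8).

**Corollary 3 (a jump at every memory size).** *For all parameters, the largest achievable $p_2$ satisfies*
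$$\alpha_2\sqrt{1-p_2}\le\pi\,h(p_2).\tag{10}$$
*This excludes an interval $(p_*,1)$ that depends only on $\alpha_2$.*

*Proof.* Take an optimal rule, so that $p_2=\mathbb E|\hat m^2|$. The case $\lambda_2=\infty$ is trivial. Otherwise $\Phi(\lambda_2)\le\Phi(\infty)$ gives
$$K_{\alpha_2}(\lambda_2)\le\mathbb E\,h(\hat m^2)\le h(p_2).$$
Since $e=1-\mathbb E(\hat m^2)^2\ge1-p_2$, property (P1) and Eq. (4) give Eq. (10). Finally, $h(p)=o(\sqrt{1-p})$ as $p\to1$. ∎

Reference [1] reports a continuous transition near $\alpha\simeq1.7$ for its rule. By Corollary 3, an error can approach zero continuously at finite data density only for a strictly suboptimal learner.

## IV. Conclusion

We have determined all pairs of errors attainable in two-task continual learning of the binary perceptron with a given memory per synapse. An optimal learner compresses the posterior magnetizations of the first task and stores only a hash of the result. The examples of the second task resolve the hash.

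The construction takes exponential time, and we make no claim about efficient learners. Nor do we decide whether the replica-symmetric formulas of Ref. [1] are exact for the rule studied there. Longer task sequences, where the memory is rewritten repeatedly, also remain open.

## Appendix A: Examples as a Gaussian channel

A memory can correlate the weights arbitrarily, so we need a mean-field formula for non-product priors. Formulas of this kind are familiar [8,20], as is the decoupling of marginals [21]. Our derivation combines one-example increments [18], a Hamilton–Jacobi equation [19], weak side observations [22] and the covariance argument of Ref. [23].

The *type* of a sequence is its empirical law. "W.h.p." means with probability tending to one as $N\to\infty$. A quantity is $o_\tau(1)$ if it vanishes when $N\to\infty$ and then $\tau\to0$.

### 1. Equivalence of the two channels

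Let $\mathbf V\in\mathcal V^N$, with $\mathcal V$ finite, have a type converging in probability to $Q$. Let $W_i=w(V_i)$ be signs, and let $U$ be finite-valued side information. We add three observations, independent of each other and of $U$ given $\mathbf V$:

- a set $D$ of $\alpha N+O(1)$ examples labelled by $\mathbf W$;
- the Gaussian vector $\mathbf Y_\lambda=\sqrt\lambda\,\mathbf W+\mathbf Z$;
- a collection $O$ of *probes*.

To define the probes, enumerate all rational-valued maps $\kappa_j:\mathcal V\to[-\frac34,\frac34]$. For each $j\ge1$, site $i$ emits $\mathrm{Poisson}(\eta_j)$ independent signs of mean $\kappa_j(V_i)$, where $0\le\eta_j\le2^{-j}$. The probes have *size* $\delta$ if $\delta2^{-j-1}<\eta_j<\delta2^{-j}$ for all $j$.

Put $\mathcal F=(U,D,\mathbf Y_\lambda,O)$ and
$$\iota=\ln\frac{P(\mathbf V|\mathcal F)}{P(\mathbf V|U)},\qquad\mathcal I_N(\alpha,\lambda,\eta)=\frac{\mathbb E\iota}N.$$
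The system is *self-averaging* if $\mathbb E|\iota-\mathbb E\iota|=o(N)$ at all parameter values.

Let $\nu_N$ be the empirical law of the marginals $\pi_i=P(V_i\in\cdot\,|\mathcal F)$. Put $\mathbf m=\mathbb E[\mathbf W|\mathcal F]$ and $e_N=1-|\mathbf m|^2/N$. One probe of kind $j$ carries the information
$$\psi_j(\pi)=h(\pi\cdot\kappa_j)-\sum_v\pi(v)h(\kappa_j(v)).$$
We have
$$\partial_{\eta_j}\mathcal I_N=\mathbb E\,\nu_N(\psi_j),\qquad\partial_\lambda\mathcal I_N=\tfrac12\mathbb Ee_N,\tag{A1}$$
and one more example increases $N\mathcal I_N$ by $H(y|\mathbf x,\mathcal F)$. These slopes are bounded and decrease as observations are added. Along a subsequence, $\mathcal I_N$ therefore converges to a Lipschitz function $\mathcal I$ that is concave in each variable. By concavity, the slopes converge wherever the corresponding derivative of $\mathcal I$ exists.

For given $(\alpha,\lambda)$, call an interior $\eta$ *regular* if every $\partial_{\eta_j}\mathcal I$ exists there. By Fubini's theorem, regular $\eta$ of every size exist.

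**Proposition 1.** *For a self-averaging system,*
$$\mathcal I(\alpha,0,\eta)=\min_{\rho\in[0,\infty]}\big[\mathcal I(0,\rho,\eta)+K_\alpha(\rho)\big].\tag{A2}$$
*If $\lambda=0$, $\eta$ is regular and $\rho$ is any minimizer, then:*

*(i) $\nu_N$ converges in probability to a deterministic law $\nu$. For a uniform site $n$, the law of $P(V_n\in\cdot\,|n,U,\mathbf Y_\rho,O)$ converges to the same $\nu$.*

*(ii) For every function $k$ on $\mathcal V$, the posterior covariance $C$ of $(k(V_i))_i$ satisfies $\mathbb E\|C\|_F=o(N)$.*

By (ii), any average $N^{-1}\sum_if_i(V_i)$ with bounded $\mathcal F$-measurable $f_i$ is within $o(1)$ of its posterior mean, in probability.

*Proof.* Steps 1–3 hold at any $(\alpha,\lambda)$ with regular $\eta$.

*Step 1: marginals.* Add probes of kind $j$ at rate $s$. Let $NX_s$ be the information they carry about $\mathbf V$, given the realized $\mathcal F$. This is the conditional mean of a difference of two values of $\iota$. Hence $X_s$ converges in $L^1$ to the constant $s\,\partial_{\eta_j}\mathcal I+o(s)$.

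Subadditivity gives $X_s\le s\,\nu_N(\psi_j)$, and by Eq. (A1) the expected gap tends to $o(s)$. Letting $s\to0$ shows that $\nu_N(\psi_j)\to\partial_{\eta_j}\mathcal I$ in $L^1$.

The mean of $\nu_N$ tends to $Q$, and these data determine a law on the simplex. To see this, use continuity in $\kappa$ and differentiate $h(\frac12+t\,\pi\cdot k)$ at $t=0$. No derivative of $h$ vanishes at $\frac12$, so we obtain every moment of $\pi\cdot k$. Hence $\nu_N\to\nu$, and $e_N$ tends to a constant $e$.

*Step 2: covariance.* It suffices to treat $k$ with values $\pm1$. Add probes with $\kappa_j=k/2$ at rate $s$. Let $\boldsymbol\mu$ and $\boldsymbol\mu^+$ be the posterior means of $(k(V_i))_i$ before and after.

The sum of the new probes at a site, times $2/s$, is an unbiased estimator of $k(V_i)$. Its errors are uncorrelated across sites and have variance $4/s$. The new posterior covariance, averaged given $\mathcal F$, is thus at most $4/s$ times the identity. The law of total covariance gives
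$$\|C\|_F\le4\sqrt N/s+\mathbb E\big[|\boldsymbol\mu^+-\boldsymbol\mu|^2\,\big|\,\mathcal F\big].$$
Since $h''\le-1$, the quantity $\mathbb E|\boldsymbol\mu^+-\boldsymbol\mu|^2/(8N)$ is at most the drop in $\partial_{\eta_j}\mathcal I_N$. By regularity this drop is $o_s(1)$, which proves (ii).

*Step 3: one more example.* We use the following projection fact [24].

**(G)** Let $\mathbf v,\mathbf v'\in[-2,2]^N$ be conditionally i.i.d. given $\mathcal G$, with $|\mathbf v|^2/N\to e$ and $\mathbf v\cdot\mathbf v'/N\to0$ in probability. For an independent input $\mathbf x$, the law of $\mathbf x\cdot\mathbf v/\sqrt N$ given $(\mathcal G,\mathbf x)$ converges in probability to $\mathcal N(0,e)$.

Indeed, the mean of the conditional characteristic function tends to $\exp(-et^2/2)$, and its mean squared modulus tends to $\exp(-et^2)$.

By Step 2, (G) applies to $\mathbf v=\mathbf W-\mathbf m$. Also $\mathbf x\cdot\mathbf m/\sqrt N$ converges in law to $\mathcal N(0,1-e)$. Hence $H(y|\mathbf x,\mathcal F)\to G(e)$. For almost every $\eta$ under the product uniform measure, we obtain
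$$\partial_\alpha\mathcal I=G(2\partial_\lambda\mathcal I)\qquad\text{for almost every }(\alpha,\lambda).\tag{A3}$$

*Step 4: integration.* Fix such an $\eta$ and omit it. The function
$$u(s)=\min_{\rho\in[0,\infty]}\big[\mathcal I(s,\rho)+K_{\alpha-s}(\rho)\big],\qquad0\le s\le\alpha,$$
is Lipschitz, and $u(\alpha)=\mathcal I(\alpha,0)$. The value $\mathcal I_N(s,\infty)$ does not depend on $s$. It is approached uniformly in $N$, since $\operatorname{sign}Y_{\rho,i}\ne W_i$ has probability $F(-\sqrt\rho)$.

Let $0<s<\alpha$ and let $\rho$ be a minimizer. If $\rho=\infty$, then $u(s')\le u(s)$ for all $s'$. The value $\rho=0$ is impossible, because $\mathbb Ee_N\le1/(1+\rho)$ while $K$ has slope $-\frac12$ near $0$.

In the remaining case, the concave function $\mathcal I(s,\cdot)$ is touched from below at $\rho$ by $u(s)-K_{\alpha-s}$. It is therefore differentiable there, with slope $e/2$ where $e=e_{\alpha-s}(\rho)$. By concavity and continuity, $\partial_\lambda\mathcal I$ tends to $e/2$ at nearby points. Equation (A3) and Lipschitz continuity then give $\partial_s\mathcal I(s,\rho)=G(e)$, which cancels $\partial_sK_{\alpha-s}(\rho)$.

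In all cases $u(s')\le u(s)+o(|s'-s|)$. So $u'=0$ wherever it exists, and $u(\alpha)=u(0)$. This is Eq. (A2), and continuity extends it to all $\eta$.

*Step 5: identification.* By Eq. (A2), $\mathcal I(0,\rho,\cdot)+K_\alpha(\rho)$ is touched from below at $\eta$ by $\mathcal I(\alpha,0,\cdot)$. At a regular $\eta$, concavity forces the two functions to have the same partial derivatives. Equation (A1) and the uniqueness in Step 1 complete the proof of (i). ∎

### 2. Self-averaging

**Lemma 1.** *Let $V_i=(R_i,T_i)$ be i.i.d. with law $Q$. Here $T_i$ is a tuple of signs that includes $W_i$, and $Q(t|r)\ge c_0>0$. Let $U$ be generated from $\mathbf R$ by any channel.*

*(i) If $U=\mathbf R$, then $\operatorname{Var}\iota=O(N)$.*

*(ii) Given any events of probability at least $c>0$, there are events $E_N\in\sigma(U,\mathbf R)$ with $P(E_N)\ge c/(2\sqrt N)$ such that, conditioned on $E_N$, the system is self-averaging and the given events have probability at least $c/2$.*

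*Proof.* Write $\circ$ for the componentwise product. The inputs $\tilde{\mathbf x}_\mu=\mathbf x_\mu\circ\mathbf W$ are independent of $\mathbf V$. Let $L_i(v)$ be the likelihood ratio of $v$ against $V_i$ for the Gaussian observation and the probes at site $i$. Then
$$e^{-\iota}=\sum_{\mathbf r,\boldsymbol\sigma}P(\mathbf r|U)\prod_i\Big[Q(T_i\circ\sigma_i|r_i)\,L_i(r_i,T_i\circ\sigma_i)\Big]\prod_\mu\mathbb 1\big\{\operatorname{sign}(\tilde{\mathbf x}_\mu\cdot\boldsymbol\sigma^w)=\operatorname{sign}(\tilde{\mathbf x}_\mu\cdot\mathbf 1)\big\},$$
where $\boldsymbol\sigma^w$ is the component of $\boldsymbol\sigma$ acting on $\mathbf W$.

Deleting bracket $i$ changes $\iota$ by at most $\ln(1/c_0)+\max_v|\ln L_i(v)|$. Deleting example $\mu$ changes it by minus the logarithm of the probability of $y_\mu$ given $U$, $\mathbf x_\mu$ and the other observations. Both changes have bounded second moments. The Efron–Stein inequality gives (i), and in general it gives $\mathbb E\operatorname{Var}(\iota|U,\mathbf R)=O(N)$.

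The conditional mean $\mathbb E[\iota|U,\mathbf R]/N$ is nonnegative. It is also bounded, as one sees by keeping only $\boldsymbol\sigma=\mathbf 1$. Take a dense sequence of parameter values, and round this mean at the first $l_N$ of them to precision $1/l_N$. If $l_N\to\infty$ slowly, the result takes at most $\sqrt N$ values. One value defines an event $E_N$ with both stated probability bounds.

Conditioned on $E_N$, the variable $\iota$ is within $o(N)$ of a constant in $L^1$, by Cauchy–Schwarz. The information density of the conditioned system differs from $\iota$ by $\ln P(E_N|U)-\ln P(E_N|\mathcal F)$. By Jensen's inequality, each term has conditional mean modulus at most $\ln[1/P(E_N)]=o(N)$.

This proves self-averaging on a dense set. It extends to all parameters, because adding observations changes $\iota$ in $L^1$ by at most the added information plus a constant. ∎

## Appendix B: What a finite memory retains

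Take $\mathbf V=\mathbf W$ uniform, $U$ trivial, $\lambda=0$ and a regular $\eta$. Let $\rho$ be a minimizer in Eq. (A2). By Proposition 1, the empirical law of the magnetizations $m_i=\mathbb E[W_i|D,O]$ tends to the law of the scalar $\mathbb E[W|Y_\rho,O]$.

Divide $[-1,1]$ into cells of width $\tau$, and let $R_i$ be the midpoint of the cell containing $m_i$. The limit law is atomless or supported on $\pm1$, so the type of $\mathbf R$ converges.

**Lemma 2.** *Let $S$ be any function of $D$ with $e^{O(N)}$ values. Then*
$$\frac1N\,\mathbb E\,\mathrm{KL}\Big(P_{\mathbf W|S,\mathbf R}\,\Big\|\,\prod_i\frac{1+R_iw_i}2\Big)=o_\tau(1).$$

*Proof.* The divergence between signs of means $m_i$ and $R_i$ is at most $(m_i-R_i)^2/(1-R_i^2)\le\tau$. The cross-entropy per site is therefore $H(W|Y_\rho,O)+o_\tau(1)$, which settles the case $\rho=\infty$.

Let $\rho<\infty$ and $e=\lim e_N$. Equation (A2) gives
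$$N^{-1}H(\mathbf W|D,O)\to H(W|Y_\rho,O)-K_\alpha(\rho).$$
Also,
$$H(\mathbf W|S,\mathbf R)\ge H(\mathbf W|D,O)+I(\mathbf W;D|S,\mathbf R,O).$$
Let $M$ be the number of examples. By (P1), it suffices to prove
$$M^{-1}I(\mathbf W;D|S,\mathbf R,O)\ge G(e)-eG'(e)-o_\tau(1).\tag{B1}$$

Let $k$ be uniform on $\{1,\dots,M\}$, and let $(\mathbf x,y)$ be example $k$. Put $\mathcal G=(k,S,\mathbf R,O,D_{<k})$. By the chain rule, the left side of Eq. (B1) is $I(\mathbf W;\mathbf x,y|\mathcal G)$. The chain rule also gives
$$I(\mathbf x;\mathcal G)\le H(S,\mathbf R)/M\le L_\tau=O(1+\ln(1/\tau)).\tag{B2}$$

Draw $(\mathbf W',\mathbf m')$ from the law of $(\mathbf W,\mathbf m)$ given $\mathcal G$, conditionally independently of everything else. Define
$$(u,u',\tilde u)=\frac y{\sqrt N}\big(\mathbf x\cdot\mathbf W,\ \mathbf x\cdot\mathbf W',\ \mathbf x\cdot\mathbf R\big).$$
Data processing yields
$$I(\mathbf W;\mathbf x,y|\mathcal G)\ge\mathrm{KL}\big(P_{u,\tilde u}\,\|\,P_{u',\tilde u}\big).\tag{B3}$$
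We now find the limits of these two laws as $N\to\infty$ and then $\tau\to0$.

*The true field.* Remove example $k$, and let $\mathbf m^-$ be the resulting posterior mean. Put $\omega=y\,\mathbf x\cdot\mathbf m^-/\sqrt N$ and $t=\omega/\sqrt e$.

Apply Step 3 of Proposition 1 to the remaining $M-1$ examples, and then condition on $y$. The limit law of $t$ is that of $Z\sqrt{(1-e)/e}$ reweighted by $2F(t)$. The posterior law of $u$ becomes $\mathcal N(\omega,e)$ conditioned on $u>0$.

Since $\mathbb Eu^2=1$, posterior means converge as well. Thus $y\,\mathbf x\cdot\mathbf m/\sqrt N$ is asymptotically
$$\bar u=\omega+\sqrt e\,\varphi(t)/F(t),$$
which is strictly increasing in $\omega$. The input matrix has expected squared operator norm $O(N)$. Replacing $\mathbf m$ by $\mathbf R$ therefore costs $O(\tau^2)$ in mean square, and $(u,\tilde u)$ converges in law to $(u,\bar u)$.

*The resampled field.* Let $C$ be the covariance of $\mathbf W$ given $(D,O)$. Given $\mathcal G$, the vector $\mathbf v=\mathbf W'-\mathbf m'$ has second-moment matrix $\mathbb E[C|\mathcal G]$. The expected Frobenius norm of this matrix is $o(N)$, and $|\mathbf v|^2/N\to e$. So (G) applies for an independent input.

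It applies to the actual input too. By Eq. (B2) and data processing, an event of probability $\varepsilon$ under $P_{\mathbf x}\otimes P_{\mathcal G}$ has true probability at most $(L_\tau+\ln2)/\ln(1/\varepsilon)$.

It remains to control $\mathbf d=\mathbf m'-\mathbf R$, for which $|\mathbf d|^2\le\tau^2N$. For an independent input, $\mathbb E\exp[(\mathbf x\cdot\mathbf d)^2/(4\tau^2N)]\le\sqrt2$. The variational formula for the KL divergence then gives
$$\mathbb E(\mathbf x\cdot\mathbf d)^2/N\le4\tau^2(L_\tau+1)=o_\tau(1).$$
Hence $(u',\tilde u)$ converges in law to $(\bar u+\sqrt e\,Z',\bar u)$, with $Z'$ an independent standard Gaussian.

*The divergence.* Given $\bar u$, the divergence of the truncated Gaussian from $\mathcal N(\bar u,e)$ is
$$-\ln F(t)-\frac{\varphi(t)^2}{2F(t)^2}.$$
Its average with the weight $2F(t)$ is $G(e)-eG'(e)$, by Eqs. (2) and (3). Joint lower semicontinuity of the divergence in Eq. (B3) proves Eq. (B1). ∎

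## Appendix C: Necessity of the variational condition

Suppose that for every $\delta>0$ some learners succeed with probability at least $c=c(\delta)>0$ along a subsequence. We construct a storage rule that satisfies the theorem. This proves both necessity and the last sentence of the theorem.

Fix a small $\delta$. The mesh $\tau\le\delta$ will be small depending on $\delta$ and $c$.

We use one elementary coupling. An exchangeable sequence whose type is close to $Q$ can be coupled to an i.i.d. $Q$ sequence with a correspondingly small fraction of mismatches. To do so, sort both sequences and apply a common uniform permutation.

### 1. Replacing the first task by independent synapses

Apply Appendix B to $D_1$ with regular probes of size $\delta$, and call the minimizer $\rho_1$. Couple the exchangeable sequence $\mathbf R$, using fresh randomness, to an i.i.d. sequence $\bar{\mathbf R}$ with $o(N)$ mismatches.

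Marton's inequality [25] couples any law to a product law with expected Hamming distance at most $\sqrt{N\,\mathrm{KL}/2}$. By Lemma 2 there is thus $\bar{\mathbf W}^1$, at expected distance $o_\tau(1)N$ from $\mathbf W^1$, whose coordinates given $(S,\mathbf R,\bar{\mathbf R})$ are independent with means $\bar R_i$.

The signs $W_i^1W_i^2$ are independent of all these variables. Couple them to i.i.d. signs $\zeta_i$ of mean $(1-\tau)r_0$, and put $\bar W_i^2=\zeta_i\bar W_i^1$. Then $V_i=(\bar R_i,\bar W_i^1,\bar W_i^2)$ and $U=S$ satisfy the hypotheses of Lemma 1.

Let $\bar D$ be the second dataset relabelled by $\bar{\mathbf W}^2$. With probability at least $1-c/2$, the two systems differ in only $o_\tau(1)N$ weights and, by Eq. (1), in only $o_\tau(1)N$ labels. Run the learner's second map on every label vector this close to that of $\bar D$. This produces $e^{o_\tau(1)N}$ candidates from $(S,\bar D)$. With probability at least $c/2$, one of them has overlaps at least $p_t-2\delta$ with $\bar{\mathbf W}^t$.

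Now supply new probes $O$ of size $\delta$ on $\mathbf V$. Take those with means $\bar W_i^t/2$, thinned to the lowest allowed rates. They estimate any fixed overlap to within $\delta$, except with probability $e^{-c'N}$, where $c'>0$ can be chosen independently of $\tau$ by listing these two kinds first. For small $\tau$, a union bound lets us select a candidate with overlaps at least $p_t-4\delta$, with probability at least $c/3$.

Condition on the event $E_N$ that Lemma 1(ii) provides for this success event. The type of $\mathbf V$ still converges to $Q$, and $H(\mathbf V)=NH(Q)+o(N)$. The law of the weights given $(S,\bar{\mathbf R})$ is unchanged. Choose the new probes regular, and let $\rho$ be a minimizer in Eq. (A2) at $\alpha=\alpha_2+\delta$. We now drop the bars.

### 2. Reduction to one synapse

Let $n$ be a uniform site, and define
$$A=(n,S,\mathbf Y_{\rho,-n},O_{-n}),\qquad a=\mathbb E[R_n|A],$$
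where $-n$ omits site $n$. The weights are independent across sites given $(S,\mathbf R)$, so $A-R_n-(W_n^1,W_n^2)$ is a Markov chain. The law of these two weights given $A$ therefore depends only on $a$. We prove three inequalities.

*Overlaps.* By Proposition 1(ii), the selected overlaps are within $o(1)$ of their posterior means. They are at least $p_t-4\delta$ with probability bounded below. Site $n$ emits a probe with probability at most $\delta$. Proposition 1(i) therefore gives, for $c_1,c_2\in[0,1]$,
$$\sum_tc_tp_t\le\mathbb E\max_{\xi\in\Xi}\sum_tc_t\xi^t\,\mathbb E[W_n^t|a,Y_{\rho,n}]+o_\delta(1).\tag{C1}$$

*Memory.* The chain rule and Eq. (A2) give
$$(b+\delta)N\ge I(\mathbf V;S|D,O)=I(\mathbf V;S,\mathbf Y_\rho,O)+NK_\alpha(\rho)-I(\mathbf V;D,O)+o(N).$$
By subadditivity of conditional entropy, the first term on the right, divided by $N$, is at least
$$I(V_n;A,Y_{\rho,n})-o(1)\ge I(R_n;a)+I(W_n^2;Y_{\rho,n}|a)-o(1).$$

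To bound the last mutual information, let $P_0$ be the law of the labels given the inputs, before conditioning on $E_N$. Then
$$I(\mathbf V;D,O)\le\mathbb E[-\ln P_0]+\delta N\ln2.$$
By Lemma 1(i) with trivial $R$, the variable $-\ln P_0$ has variance $O(N)$, so the conditioning shifts its mean by $o(N)$. The mean of $W_i^2$ is $O(\tau)$. Equation (A2) thus gives $\mathbb E[-\ln P_0]/N=J_{\alpha_2}(\varnothing)+o_\delta(1)$. Altogether,
$$b\ge I(R_n;a)+\Phi_{\alpha_2,a}(\rho)-J_{\alpha_2}(\varnothing)-o_\delta(1).\tag{C2}$$

*Stability.* We must rule out that the one-synapse potential prefers a state worse than $\rho$. For $\ell\le\rho$, the vector $\mathbf Y_{\ell,-n}$ is a degraded version of $\mathbf Y_{\rho,-n}$. Hence
$$\mathbb E\operatorname{Var}(W_n^2|n,S,\mathbf Y_\ell,O)\ge(1-\delta)\,\mathbb E\operatorname{Var}(W_n^2|a,Y_{\ell,n}).$$
Integrating from $\lambda$ to $\rho$ with the I-MMSE identity gives
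$$\mathcal I_N(0,\rho,\eta)-\mathcal I_N(0,\lambda,\eta)\ge(1-\delta)\big[I(W_n^2;Y_{\rho,n}|a)-I(W_n^2;Y_{\lambda,n}|a)\big].$$
Since $\rho$ is a minimizer, the left side is at most $K_\alpha(\lambda)-K_\alpha(\rho)+o(1)$. Therefore
$$\Phi_{\alpha_2,a}(\rho)\le\Phi_{\alpha_2,a}(\lambda)+o_\delta(1)\qquad\text{for all }\lambda\le\rho.\tag{C3}$$

### 3. Passing to the limit

Let $N\to\infty$ and then $\delta\to0$, along subsequences on which $(R_n,a)$ converges in law to $(m',a)$, $\rho_1\to\ell_1$ and $\rho\to\ell_2$. The relation $\mathbb E[m'|a]=a$ passes to the limit, and mutual information is lower semicontinuous.

The number $\ell_1$ minimizes $\Phi_{\alpha_1,\varnothing}$, so $\ell_1\le\lambda_1$. The variable $m'$ has the law of $\mathbb E[W^1|Y_{\ell_1}]$ and can be generated from $m$ by degrading the channel. Thus $a$ is a storage rule with $I(m;a)\le I(m';a)$.

Equation (C2) now gives $\mathcal B(a)\le b$, and Eq. (C3) gives $\lambda_{\alpha_2}(a)\ge\ell_2$. Equation (C1) and monotonicity in the channel strength give Eq. (7). ∎

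## Appendix D: Construction of an optimal learner

A real learner has no probes. It can, however, enumerate their likely values and test the outcomes on spare examples.

**Lemma 3.** *Let $A$ be finite-valued side information on a uniform sign $W$. Let $\xi$ be finite-valued and generated from $(A,Y_{\lambda_\alpha(A)})$. Put $\Delta=J_\alpha(\varnothing)-J_\alpha(A)$. For all $\delta,\gamma>0$ there is $\tau>0$ with the following property.*

*Suppose $(A_i,W_i)_{i\le N}$ is exchangeable, with type w.h.p. within $\tau$ of the law of $(A,W)$. Take $\lfloor(\alpha+\delta)N\rfloor$ fresh examples labelled by $\mathbf W$.*

*(i) From the examples one can compute a list of at most $e^{N(H(A)-\Delta+\gamma)}$ sequences that contains $\mathbf A$ w.h.p.*

*(ii) From the examples and $\mathbf A$ one can compute $\boldsymbol\xi$ such that the type of $(\mathbf A,\mathbf W,\boldsymbol\xi)$ is w.h.p. within $\gamma$ of the law of $(A,W,\xi)$.*

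*Proof.* Couple the sequence, with $O(\tau)N$ mismatches, to i.i.d. pairs $(\bar A_i,\bar W_i)$ in which the conditional mean of $W$ given $A$ is multiplied by $1-\tau$. Lemma 1(i) applies to this ideal system. Its examples $\bar D$ have the same inputs, and w.h.p. only $o_\tau(1)N$ different labels.

(i) Use $\lfloor\alpha N\rfloor$ examples. The quantity $\ln[P(\bar{\mathbf A}|\bar D)/P(\bar{\mathbf A})]$ is the information density without side information minus the one with $U=\bar{\mathbf A}$. By Eq. (A2) and Lemma 1(i), it equals $N[\Delta+o_\tau(1)]$ w.h.p.

So $\bar{\mathbf A}$ is w.h.p. among the sequences of posterior probability at least $e^{-N(H(A)-\Delta+\gamma/2)}$. Take the union of these lists over all nearby label vectors, and add all sequences close to a listed one. This multiplies the size by $e^{o_\tau(1)N}$.

(ii) Use $\lfloor(\alpha+\delta/2)N\rfloor$ examples and regular probes of size $\tau$. By (P2), as $\tau\to0$ the minimizers in Eq. (A2) accumulate only in $[\lambda_\alpha(A),\infty]$.

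The posterior marginal is a sufficient statistic for the scalar experiment. Some channel applied to it therefore reproduces the target law up to $o_\tau(1)$, and by $L^1(\nu)$ approximation this channel can be taken continuous. Apply it independently at each site. By Proposition 1, the resulting joint type is w.h.p. within $o_\tau(1)$ of the target.

The probes have entropy $o_\tau(1)$ per site, so w.h.p. they lie in a fixed set of size $e^{o_\tau(1)N}$. Enumerate this set, the nearby label vectors and the sequences near $\mathbf A$. This gives $e^{o_\tau(1)N}$ candidates, one of which is good w.h.p.

The unknown part of a candidate's joint type consists of finitely many overlaps $\mathbf v\cdot\mathbf W/N$ with known $\mathbf v\in\{0,1\}^N$. On an unused example, $y\,\mathbf x\cdot\mathbf v/\sqrt N$ is sub-Gaussian with mean $(\sqrt{2/\pi}+o(1))\,\mathbf v\cdot\mathbf W/N$. For small $\tau$, a union bound shows that the remaining examples estimate all candidate types to within $\gamma/4$. Select a candidate whose estimated type is within $\gamma/2$ of the target. ∎

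*Proof of sufficiency.* Let $a$ satisfy the conditions of the theorem, and fix $\delta>0$.

*Quantization.* Round $m$ and $a$ to variables $R$ and $A$ on a fine grid, and regenerate $A$ from $R$ through $P(A|R)$. Then $I(R;A)\le I(m;a)$, and the law of $\mathbb E[W^1|A]$ tends to that of $a$ as the grid is refined.

Put $\alpha=\alpha_2+\delta$ and $\Delta=J_\alpha(\varnothing)-J_\alpha(A)$, with $W=W^2$. By continuity and (P2), a fine enough grid gives
$$I(R;A)-\Delta\le b+\delta.\tag{D1}$$
It also gives a choice of $\xi\in\Xi$ from $(A,Y_{\lambda_\alpha(A)})$ with $\mathbb E\xi^tW^t\ge p_t-\delta$.

Choose $\gamma\ll\delta$, then the tolerance $\tau$ of Lemma 3 for the second task, and then a much smaller tolerance for the first task.

*The first task.* Apply Lemma 3(ii), without side information, to $D_1$. It produces $\mathbf R$ whose joint type with $\mathbf W^1$ is close to the law of $(R,W^1)$. Running the procedure in uniformly permuted coordinates makes the outcome exchangeable.

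Draw $\lceil e^{N(I(R;A)+\gamma)}\rceil$ codewords with i.i.d. entries distributed as $A$. Place each one independently in one of $\lfloor e^{N(b+2\delta)}\rfloor$ bins. By the covering lemma [26], w.h.p. some codeword is jointly typical with $\mathbf R$. Let $\mathbf A$ be the first such codeword, and store its bin as $S$.

The sequence $\mathbf A$ is independent of the teachers given $\mathbf R$, and the construction is permutation invariant. By the law of large numbers for sampling without replacement, $(\mathbf A,\mathbf W^1,\mathbf W^2)$ has nearly the target type.

*The second task.* Form the list of Lemma 3(i) from $\lfloor(\alpha_2+2\delta)N\rfloor$ examples, and discard its atypical sequences. The list is independent of the codebook, and a random codeword lies in it with probability at most $e^{-N(\Delta-2\gamma)}$. The expected number of listed codewords other than $\mathbf A$ in bin $S$ is therefore
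$$O\big(e^{N[I(R;A)-\Delta+3\gamma-b-2\delta]}\big),$$
which tends to zero by Eq. (D1). Thus $\mathbf A$ is recovered w.h.p.

Lemma 3(ii) now gives $\boldsymbol\xi$ with nearly the target joint type with $(\mathbf A,\mathbf W^2)$. Computed from the true $\mathbf A$, this sequence is independent of $\mathbf W^1$ given $(\mathbf A,\mathbf W^2)$, as in the one-synapse model. The same sampling argument shows that the full joint type is close to its target.

Both overlaps are therefore w.h.p. at least $p_t-2\delta$. Fixing the auxiliary randomness gives a deterministic learner. Since $\delta$ was arbitrary, $(p_1,p_2)$ is achievable. ∎

## References

[1] C. Li, Z. Huang, W. Zou and H. Huang, *Statistical mechanics of continual learning: variational principle and mean-field potential*, arXiv:2212.02846.

[2] J. Kirkpatrick et al., Proc. Natl. Acad. Sci. USA **114**, 3521 (2017).

[3] C. V. Nguyen, Y. Li, T. D. Bui and R. E. Turner, *Variational continual learning*, ICLR (2018).

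[4] A. Laborieux, M. Ernoult, T. Hirtzlin and D. Querlioz, Nat. Commun. **12**, 2549 (2021).

[5] H. Shan, Q. Li and H. Sompolinsky, arXiv:2407.10315.

[6] F. Mori, S. Sarao Mannelli and F. Mignacco, arXiv:2409.18061.

[7] G. Györgyi, Phys. Rev. A **41**, 7097 (1990); H. Sompolinsky, N. Tishby and H. S. Seung, Phys. Rev. Lett. **65**, 1683 (1990).

[8] J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, Proc. Natl. Acad. Sci. USA **116**, 5451 (2019).

[9] A. Manoel, F. Krzakala, E. W. Tramel and L. Zdeborová, arXiv:1706.00705.

[10] X. Chen, C. Papadimitriou and B. Peng, *Memory bounds for continual learning*, FOCS (2022).

[11] P. Xu, *Information required to preserve past learning*, arXiv:2612.50215.

[12] OpenAI, *Posterior replicas and conditional information in Gaussian regression*, preprint, github.com/openai/math (2026).

[13] Z. Wen, D. Precup, B. Van Roy and S. Singh, arXiv:2507.21479.

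[14] V. Ngampruetikorn and D. J. Schwab, arXiv:2208.03848.

[15] A. D. Wyner and J. Ziv, IEEE Trans. Inf. Theory **22**, 1 (1976).

[16] D. Guo, S. Shamai and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005).

[17] M. R. Sampford, Ann. Math. Stat. **24**, 130 (1953).

[18] G. Reeves and H. D. Pfister, arXiv:1607.02524.

[19] H.-B. Chen and J. Xia, arXiv:2108.12615; T. Dominguez and J.-C. Mourrat, arXiv:2311.08976.

[20] B. Aubin, B. Loureiro, A. Maillard, F. Krzakala and L. Zdeborová, arXiv:1905.12385.

[21] D. Guo and S. Verdú, IEEE Trans. Inf. Theory **51**, 1983 (2005).

[22] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); J. Barbier and D. Panchenko, Commun. Math. Phys. **393**, 1199 (2022).

[23] A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory **68**, 7423 (2022).

[24] P. Diaconis and D. Freedman, Ann. Stat. **12**, 793 (1984).

[25] K. Marton, IEEE Trans. Inf. Theory **32**, 445 (1986).

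[26] A. El Gamal and Y.-H. Kim, *Network Information Theory* (Cambridge University Press, 2011).
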